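\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\g{\mathfrak g}
\newcommand\cL{\mathcal L}
\newcommand\cF{\mathcal F}
\newcommand\cS{\mathcal S}
\newcommand\cA{\mathcal A}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Associative envelopes and ideals]{Associative envelopes of simple
Lie conformal superalgebras and ideals of enveloping algebras}
\author{Claude}
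\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a simple complex Lie conformal superalgebra of countable
dimension, of any rank and any growth, and let $\g$ be a simple quotient
of its coefficient algebra. We prove that a single relation of degree $k$
in $U(\g)$ forces every product of $k$ fields to be annihilated by a power
of the Vandermonde determinant. From such relations we construct
associative conformal envelopes of $L$. The result is a dichotomy: either
$L$ embeds into an associative conformal superalgebra, or the augmentation
ideal is the only nonzero proper ideal of $U(\g)$. The two cases exclude
each other unless $L$ is a current algebra. For finitely generated $L$,
every proper quotient of $U(\g)$ that is simple, prime Noetherian, or a
domain comes from a tensor power of a universal associative envelope.
Algebras with a polynomial identity belong to the first case of the
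dichotomy, and those obtained from simple vertex operator algebras belong
to the second.
\end{abstract}

\maketitle

\section{Introduction}

A Lie conformal superalgebra $L$ records the commutation relations of a
family of mutually local fields \cite{K}. The Fourier coefficients of these
fields span an ordinary Lie superalgebra $\Coeff L$. In this way one obtains
the Witt algebra, superconformal algebras, Lie algebras of differential
operators on the circle, and Lie algebras of modes of vertex algebras.

Every ordinary Lie superalgebra over $\CC$ embeds into an associative one.
Roitman \cite{Ro1} showed that the conformal version of this statement is
false. The Lie conformal superalgebras that do embed into associative ones
are called special. Nilpotent algebras \cite{Ro2} and finite torsion-free
algebras with a split radical \cite{Ko2} are known to be special. The
substitutes for the universal enveloping algebra are the envelopes
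$U_N(L,B)$ of \cite{Ro1}, obtained by imposing on a set of generators $B$
the quadratic relations
\[
 (w-z)^N a(w)b(z)=0,\qquad a,b\in B.
\]
Kolesnikov \cite{Ko1} used these envelopes to study finite irreducible
representations, and singled out those in which all relations follow from
the commutation relations and from locality. This approach raises two
general questions. Which simple algebras have a nonzero associative
envelope? And what place do the locality relations occupy among all the
relations that a representation might satisfy?

In this paper, we show that the two questions have a common answer. Let $L$
be simple and of countable dimension. Then $\Coeff L$ has a simple quotient
$\g$; in the usual examples $\g$ is $\Coeff L$ modulo its center. We prove
that if an ideal of $U(\g)$ contains an element of degree $k$, then for all
$a_1,\dots,a_k\in L$ and large $N$ it contains the coefficients of
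\[
 \prod_{i<j}(z_i-z_j)^N\, a_1(z_1)\cdots a_k(z_k)
\]
(Theorem~\ref{thm-local}). In particular, any one quadratic relation
implies associative locality. A relation in $k+1$ points, in turn, yields
$k$ commuting representations that satisfy associative locality.

This leads to our main result, Theorem~\ref{thm-main}. \emph{If $L$ is not
a current algebra, then $L$ is special if and only if $U(\g)$ has a nonzero
proper ideal other than the augmentation ideal.} Thus, when $L$ is not
special, every nontrivial $\g$-module is faithful over $U(\g)$. When $L$ is
special and finitely generated, the tensor powers of the universal
envelopes account for all proper quotients of $U(\g)$ that are simple, or
prime with the ascending chain condition on left annihilators
(Theorem~\ref{thm-tensor}). We do not know whether the chain condition can
be dropped. In the last section we show that simple algebras with a
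polynomial identity are special, and that the simple Lie conformal algebra
attached to a simple vertex operator algebra never is.

The closest earlier results concern particular algebras. For the Witt
algebra, the coefficients of $(w-z)^Nv(w)v(z)$ are the differentiators of
Billig and Futorny \cite{BF}, who proved that they annihilate cuspidal
modules; see also \cite{PT}. Iyudu and Sierra \cite{IS} proved that proper
quotients of the enveloping algebra of the Witt algebra have polynomial
growth. The idea of simplifying an arbitrary element of an ideal by
repeated commutators comes from that work. Our dichotomy is a conformal
counterpart of Baranov's conjecture, proved by Penkov and Petukhov
\cite{PP}: the enveloping algebra of a non-diagonal locally simple Lie
algebra has only one nonzero proper ideal. That proof rests on
finite-dimensional subalgebras, which are not available here. We separate
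the points $z_i$ instead, in the spirit of factorization \cite{BD}.

\section{Main definitions}

The ground field is $\CC$. Ideals of superalgebras and modules over them
are $\ZZ_2$-graded, and simplicity and primeness refer to such ideals. The
parity of $a$ is $p(a)$, brackets are supercommutators, and tensor products
obey the sign rule. We write $\partial^{(n)}=\partial^n/n!$. The standard
facts below can be found in \cite{K,Ro2}.

\begin{defn}[Kac]
A \emph{conformal superalgebra} is a $\ZZ_2$-graded $\CC[D]$-module $C$
with even bilinear products $a_{(n)}b$, $n\ge0$, such that $a_{(n)}b=0$ for
large $n$ and
\[
 (Da)_{(n)}b=-n\,a_{(n-1)}b,\qquad
 a_{(n)}Db=D(a_{(n)}b)+n\,a_{(n-1)}b .
\]
\end{defn}

The \emph{coefficient algebra} $\Coeff C$ is spanned by symbols $a(n)$,
$n\in\ZZ$, which are linear in $a\in C$ and subject to
$(Da)(n)=-n\,a(n-1)$. The map $a\mapsto a(z)=\sum_n a(n)z^{-n-1}$ is
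injective and takes $D$ to $\partial_z$. The multiplication in $\Coeff C$
is such that $a(w)b(z)$ is killed by a power of $w-z$ and
\[
 (a_{(n)}b)(z)=\Res_w (w-z)^n a(w)b(z).
\]
One calls $C$ associative or Lie if $\Coeff C$ is such a superalgebra.

Two series over a superalgebra are \emph{local} if their products, in
either order, are killed by a power of the difference of the variables.
By Dong's lemma, pairwise local homogeneous series over an associative
(Lie) superalgebra generate an associative (Lie) conformal superalgebra.
For local series over a Lie superalgebra we have
\begin{gather}
 [a(w),b(z)]=\sum_{n\ge0}(a_{(n)}b)(z)\,\partial_z^{(n)}\delta(w-z),
 \label{ope}\\
 a_{(n)}b=-(-1)^{p(a)p(b)}\sum_{s\ge0}(-1)^{n+s}D^{(s)}(b_{(n+s)}a),
 \label{skew}
\end{gather}
where $\delta(w-z)=\sum_{m\in\ZZ}w^{-m-1}z^m$. In terms of coefficients,
\begin{align}
 [a(m),b(z)]&=\sum_{n\ge0}\binom mn z^{m-n}(a_{(n)}b)(z),\label{mode}\\
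 (a_{(n)}b)(z)&=\sum_{j=0}^n\binom nj(-z)^{n-j}[a(j),b(z)].\label{inv}
\end{align}

A Lie conformal superalgebra is \emph{simple} if it is nonabelian and has
no nonzero proper ideals. It is a \emph{current algebra} if it has the form
$\Cur\mathfrak s=\CC[D]\otimes\mathfrak s$, where $\mathfrak s$ is a Lie
superalgebra and $a_{(n)}b=\delta_{n,0}[a,b]$ for $a,b\in\mathfrak s$.

An associative conformal superalgebra $C$ gives a Lie conformal
superalgebra $C^{(-)}$, with the products $\Res_w(w-z)^n[a(w),b(z)]$.

\begin{defn}
A Lie conformal superalgebra $L$ is \emph{special} if it embeds into
$C^{(-)}$ for some associative conformal superalgebra $C$.
\end{defn}

Current algebras are special by the Poincar\'e--Birkhoff--Witt (PBW)
theorem.

Suppose that $L$ is generated by a finite homogeneous set $B$, and let
$\cL=\Coeff L$. Denote by $\cA_N(L,B)$ the quotient of $U(\cL)$ by the
ideal generated by the coefficients of $(w-z)^Na(w)b(z)$, $a,b\in B$. The
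series $a(z)$ over $\cA_N(L,B)$ generate the \emph{universal associative
envelope} $U_N(L,B)$ \cite{Ro1,Ko1}.

Put $\Delta_k=\prod_{1\le i<j\le k}(z_i-z_j)$, so that $\Delta_1=1$.

\begin{prop}\label{prop-three}
Let $L$ be special and $a,b,c\in L$. There exists $N$ such that, for all
$y\in L$,
\begin{equation}\label{three}
 \Delta_3^N\,[a(z_1),[b(z_2),[c(z_3),y(w)]]]=0
\end{equation}
over $\Coeff L$. Equivalently,
\begin{equation}\label{three-n}
 \sum_\alpha F_\alpha\,
 a_{(\alpha_1)}\bigl(b_{(\alpha_2)}(c_{(\alpha_3)}y)\bigr)=0
\end{equation}
for every polynomial $F=\sum_\alpha F_\alpha z^\alpha$ divisible by
$\Delta_3^N$.
\end{prop}

\begin{proof}
Let $L\subseteq C^{(-)}$. By \eqref{ope}, over either $\Coeff L$ or
$\Coeff C$, the triple commutator equals
\[
 T=\sum_\alpha
 \bigl(a_{(\alpha_1)}(b_{(\alpha_2)}(c_{(\alpha_3)}y))\bigr)(w)
 \prod_{i=1}^3\partial_w^{(\alpha_i)}\delta(z_i-w).
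\]
The series $\Delta_3^NT$ is again a finite combination of such products of
delta functions. It therefore vanishes if and only if
$\Res_{z_1,z_2,z_3}F(z_1-w,z_2-w,z_3-w)T=0$ for all $F$ divisible by
$\Delta_3^N$. This residue is the series attached to the left-hand side of
\eqref{three-n}. So \eqref{three}, over either algebra, is equivalent to
\eqref{three-n}.

Over $\Coeff C$, expand $T$ into eight associative monomials. In each of
them two of the series $a(z_1),b(z_2),c(z_3)$ are adjacent. Hence
\eqref{three} holds with an exponent that does not depend on $y$.
\end{proof}

\section{Simple quotients of coefficient algebras}

From now on, $L$ is a simple Lie conformal superalgebra of countable
dimension and $\cL=\Coeff L$. The condition on the dimension holds for every
finitely generated algebra.

\begin{lem}\label{lem-quot}
A proper ideal of $\cL$ cannot contain all coefficients of $u(z)$ for a
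nonzero $u\in L$. The Lie superalgebra $\cL$ has a simple quotient.
\end{lem}

\begin{proof}
By \eqref{inv} and \eqref{skew}, the elements $u$ whose coefficients lie in
a given ideal of $\cL$ form an ideal of $L$. This proves the first claim.

Choose homogeneous $a,b$ with $a_{(n)}b\ne0$. By \eqref{inv} and the first
claim, $[\cL,\cL]=\cL$, and no proper ideal contains all of
$a(0),\dots,a(n)$. Zorn's lemma gives a maximal proper ideal, and the
quotient by it is simple.
\end{proof}

Fix any simple quotient $\g$ of $\cL$. By Lemma~\ref{lem-quot}, we may
regard $L$ as a subspace of $\g[[z^{\pm1}]]$. Let
\[
 \cF=\CC[z^{\pm1}]\,L\subseteq\g[[z^{\pm1}]].
\]
The elements of $\cF$ are pairwise local, and for Laurent polynomials
$f,h$ we have
\begin{equation}\label{fa}
 (fa)_{(n)}(hb)=\sum_{j\ge0}h\,\partial^{(j)}(f)\;a_{(n+j)}b .
\end{equation}
Thus $\cF$ is a Lie conformal superalgebra with $D=\partial_z$. By
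\eqref{mode}, $[\g,\cF]\subseteq\cF$.

Let $\cS$ be the algebra of operators on $\cF$ generated by $z^{\pm1}$,
$\partial_z$, and all $x_{(n)}$ with $x\in L$, $n\ge0$.

\begin{prop}\label{prop-dense}
The algebra $\cS$ is dense in $\End_\CC\cF$: on any finite-dimensional
subspace, every linear operator agrees with an element of $\cS$.
\end{prop}

\begin{proof}
Let $M\ne0$ be a graded $\cS$-invariant subspace. By \eqref{mode}, the
coefficients of its elements span a nonzero ideal of $\g$, so they span
$\g$. For $P\in M$ and $b\in L$, we have $P_{(n)}b\in M$ by \eqref{skew}.
Hence $[P(m),b(z)]\in M$ by \eqref{mode}, and therefore
$[\g,b(z)]\subseteq M$. Now \eqref{inv} shows that $M$ contains all
products $a_{(n)}b$ with $a,b\in L$. These span $L$, so $M=\cF$.

Next, suppose that $M$ is a nonzero proper invariant subspace that is not
graded. Let $\sigma$ be the parity operator. The subspaces $M\cap\sigma M$
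and $M+\sigma M$ are graded and invariant, so $\cF=M\oplus\sigma M$. Let $J$
act as $1$ on $M$ and as $-1$ on $\sigma M$. Then $\theta=J\sigma$ is an
invertible odd operator that supercommutes with $\cS$. For homogeneous
$P,Q\in\cF$, formulas \eqref{fa} and \eqref{skew} give
\[
 \theta(P_{(n)}Q)=(-1)^{p(P)}P_{(n)}\theta Q,\qquad
 \theta(P_{(n)}Q)=(\theta P)_{(n)}Q .
\]
Applying these rules in the two possible orders, we find that
$\theta^2(P_{(n)}Q)$ is equal both to
$(-1)^{p(P)}(\theta P)_{(n)}\theta Q$ and to its negative. So $\theta^2$
kills all products, which contradicts the invertibility of $\theta$.

Thus $\cF$ is irreducible as an ungraded $\cS$-module. Since its dimension
is countable, its endomorphisms are scalars by Dixmier's form of Schur's
lemma. The Jacobson density theorem completes the proof.
\end{proof}

For $s\in\cS$, let $s^{[i]}$ denote its action on the $i$th factor of
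$\cF^{\otimes k}$, taken with the sign rule.

\begin{cor}\label{cor-irr}
A nonzero subspace of $\cF^{\otimes k}$ that is invariant under all
$s^{[i]}$ coincides with $\cF^{\otimes k}$.
\end{cor}

\begin{proof}
By density, the subspace is invariant under every operator on the first
factor, including $\sigma$. So the signs may be removed from the action on
the second factor, and density applies to that factor as well. Continuing
in this way, we obtain invariance under $(\End_\CC\cF)^{\otimes k}$.
\end{proof}

\begin{lem}\label{lem-torsion}
If $L$ is not a current algebra, then $\cF$ is a torsion-free
$\CC[z^{\pm1}]$-module.
\end{lem}

\begin{proof}
Suppose that $\cF$ has torsion. Then, for some $\lambda\ne0$, the elements
killed by a power of $z-\lambda$ form a nonzero $\cS$-invariant subspace,
which must be $\cF$.

For $a\in L$, let $d(a)$ be the least $m\ge0$ with $(z-\lambda)^ma(z)=0$.
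Then $a(z)$ has a unique expression
$\sum_{j<d(a)}y_j\partial_z^j\delta(z-\lambda)$ with $y_j\in\g$. It follows
that $d(Da)=d(a)+1$ for $a\ne0$. Also, $d(x_{(n)}a)\le d(a)$ by
\eqref{fa}.

Let $m$ be the least positive value of $d$, and put
$\mathfrak s=\{a\in L\mid d(a)\le m\}$. This is a graded subspace invariant
under all $x_{(n)}$. The sum $\sum_jD^j\mathfrak s$ is direct and is an
ideal, so it equals $L$. For $a,b\in\mathfrak s$, relation \eqref{skew}
with $n=0$ now gives $b_{(s)}a=0$ for $s\ge1$. Hence $L=\Cur\mathfrak s$.
\end{proof}

\section{Ideals and locality in several points}

Let $U=U(\g)$, let $U^+$ be its augmentation ideal, and let $U_{\le k}$ be
the span of the products of at most $k$ elements of $\g$. Elements of
$U_{\le k}\setminus U_{\le k-1}$ are said to have \emph{degree}~$k$. Define
\[
 \mu:\cF^{\otimes k}\to U[[z_1^{\pm1},\dots,z_k^{\pm1}]],\qquad
 \mu(P_1\otimes\dots\otimes P_k)=P_1(z_1)\cdots P_k(z_k).
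\]
Congruences between series are understood coefficientwise.

\begin{defn}
An ideal $I$ of $U$ is \emph{$k$-local} if for every $P\in\cF^{\otimes k}$
there exists $N$ such that $\Delta_k^N\mu(P)\equiv0\pmod I$. The
\emph{level} of $I$ is the least $k\ge0$ for which $I$ is $(k+1)$-local,
and is infinite if there is no such $k$.
\end{defn}

It is enough to check the condition for $P\in L^{\otimes k}$. A $k$-local
ideal is $(k+1)$-local. The ideals of level $0$ are $U^+$ and $U$.

\begin{lem}\label{lem-sep}
Let $x\in L$ be homogeneous, $n\ge0$, $P\in\cF^{\otimes k}$, and
$1\le i\le k$. There exist $m\ge0$ and $\Phi\in\CC[w,z_1,\dots,z_k]$ such
that
\[
 \Res_w\Phi\cdot[x(w),\mu(P)]=\Delta_k^m\,\mu\bigl(x_{(n)}^{[i]}P\bigr).
\]
\end{lem}

\begin{proof}
For any polynomial $\Phi$, the Leibniz rule and \eqref{ope} give
\[
 \Res_w\Phi\cdot[x(w),\mu(P)]
 =\sum_{j=1}^k\sum_{s\ge0}
  \bigl(\partial_w^{(s)}\Phi\bigr)\big|_{w=z_j}\,
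  \mu\bigl(x_{(s)}^{[j]}P\bigr).
\]
Choose $c>n$ such that $x_{(s)}^{[j]}P=0$ for all $j$ and all $s\ge c$.
Once $\Delta_k$ is inverted, the polynomials $(w-z_j)^c$ generate pairwise
comaximal ideals. By the Chinese remainder theorem, after clearing
denominators, there is a polynomial $\Phi$ with
\begin{equation}\label{Phi}
\begin{aligned}
 \Phi&\equiv\Delta_k^m(w-z_i)^n &&\pmod{(w-z_i)^c},\\
 \Phi&\equiv0 &&\pmod{(w-z_j)^c},\quad j\ne i.
\end{aligned}
\end{equation}
It has the required property.
\end{proof}

\begin{cor}\label{cor-all}
Let $I\subseteq U$ be a graded subspace with $[\g,I]\subseteq I$. Then
\[
 R_k(I)=\{P\in\cF^{\otimes k}\mid
 \Delta_k^N\mu(P)\equiv0\ (\mathrm{mod}\ I)\text{ for some }N\}
\]
is either zero or the whole of $\cF^{\otimes k}$.
\end{cor}

\begin{proof}
The space $R_k(I)$ is invariant under $z_i^{\pm1}$. It is invariant under
$\partial_{z_i}$, at the cost of raising $N$ by one, and under
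$x_{(n)}^{[i]}$ by Lemma~\ref{lem-sep}. Apply Corollary~\ref{cor-irr}.
\end{proof}

\begin{prop}\label{prop-nonzero}
Suppose that $L$ is not a current algebra. For every nonzero
$P\in\cF^{\otimes k}$ and every $N$, the series $\Delta_k^N\mu(P)$ has a
coefficient of degree $k$.
\end{prop}

\begin{proof}
Otherwise $R_k(U_{\le k-1})=\cF^{\otimes k}$ by Corollary~\ref{cor-all}.
Choose homogeneous $x,a\in L$ with $b=x_{(n)}a\ne0$. The PBW theorem
identifies $U_{\le k}/U_{\le k-1}$ with the supersymmetric tensors in
$\g^{\otimes k}$. Since $a^{\otimes k}\in R_k(U_{\le k-1})$, for some $N$
we have
\[
 \Delta_k^N\sum_{\tau\in S_k}\pm\,
 a(z_{\tau(1)})\otimes\dots\otimes a(z_{\tau(k)})=0 .
\]
Let $\Phi_i$ be the polynomial \eqref{Phi} for the tensor $a^{\otimes k}$
and the index $i$. Apply the operator $\Res_w\Phi_i\ad x(w)$ to the $i$th
factor of $\g^{\otimes k}$ alone. It kills the terms with $\tau(i)\ne i$.
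In the other terms it replaces $a(z_i)$ by $\pm\Delta_k^mb(z_i)$.

Doing this for $i=1,\dots,k$, we find that a power of $\Delta_k$ kills
$b(z_1)\otimes\dots\otimes b(z_k)$. But the series $z^jb(z)$, $j\in\ZZ$,
are linearly independent by Lemma~\ref{lem-torsion}. Hence so are their
$k$-fold tensor products, and we have a contradiction.
\end{proof}

\begin{thm}\label{thm-local}
\
\begin{itemize}
\item[(1)] An ideal of $U(\g)$ that contains an element of degree $k\ge1$
is $k$-local. In particular, every nonzero ideal has finite level.
\item[(2)] Suppose that $L$ is not a current algebra. Then the zero ideal
has infinite level, and the least degree of a nonzero element in a proper
ideal of level $k$ is exactly $k+1$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Let $u$ be an element of degree $k$ in an ideal $I$. Write $u$ as a
linear combination of products of at most $k$ factors, taken from a finite
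set $Y$ of homogeneous elements of $\g$. Replace each product of length $k$
by the corresponding tensor, and sum over all permutations with the sign
rule. By the PBW theorem, the resulting tensor $\hat u\in\g^{\otimes k}$ is
nonzero.

For homogeneous $x\in L$, define $\xi_x:\g\to\cF$ by $\xi_x(y)=[x(z),y]$.
The intersection of the kernels of these maps is the center of $\g$, which
is zero. Hence there exist $x_1,\dots,x_k\in L$ such that
\[
 P=(\xi_{x_1}\otimes\dots\otimes\xi_{x_k})(\hat u)\ne0 .
\]
Since the elements of $\cF$ are pairwise local, we can choose $N$ so that
$(z_i-z_j)^N$ kills both
\begin{equation}\label{kill}
 [x_i(z_i),[x_j(z_j),y]]\quad\text{and}\quad
 [[x_i(z_i),y],[x_j(z_j),y']]
\end{equation}
for all $i\ne j$ and $y,y'\in Y$.

Consider the series
\[
 \Delta_k^N\,[x_1(z_1),[x_2(z_2),\dots,[x_k(z_k),u]\dots]],
\]
whose coefficients lie in $I$, and expand it by the Leibniz rule. A term in
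which two or more of the operators $\ad x_i(z_i)$ act on the same factor
contains a series of the first kind in \eqref{kill}, so it vanishes. In
particular, products of length less than $k$ contribute nothing. In each
remaining term every factor receives exactly one operator. Since
$\Delta_k^N$ kills the series of the second kind in \eqref{kill}, these
factors can be rearranged, with the sign rule, in the order
$z_1,\dots,z_k$. The sum of these terms is $\Delta_k^N\mu(P)$.

Thus $0\ne P\in R_k(I)$, and $I$ is $k$-local by Corollary~\ref{cor-all}.

(2) By Proposition~\ref{prop-nonzero}, a $(k+1)$-local ideal contains an
element of degree $k+1$. By (1), a proper ideal of level $k$ contains no
nonzero element of smaller degree.
\end{proof}

The case $k=2$ shows that the relations defining the universal envelopes
follow from any quadratic relation.

\begin{cor}
Let $L$ be generated by a finite homogeneous set $B$. If a $\g$-module is
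annihilated by an element of degree $2$ of $U(\g)$, then the action of
$U(\cL)$ on it factors through $\cA_N(L,B)$ for some $N$.\qed
\end{cor}

\section{Associative envelopes arising from ideals}

Let $I$ be an ideal of $U$ of level $k$, where $1\le k<\infty$, and put
$A=U/I$. Corollary~\ref{cor-all} gives $R_k(I)=0$.

Fix a nonzero homogeneous $a\in L$. Since $I$ is $(k+1)$-local, for
homogeneous $x,y\in L$ there is an exponent $N=N(x,y)$ such that
\begin{equation}\label{Nxy}
 \Delta_{k+1}(w,w',z_2,\dots,z_k)^N\,x(w)y(w')a(z_2)\cdots a(z_k)=0
\end{equation}
over $A$. Put
\[
 \cO=\CC[z_1^{\pm1},\dots,z_k^{\pm1},\Delta_k^{-1}],\qquad
 \cX=\cO\otimes_{\CC[z_1^{\pm1},\dots,z_k^{\pm1}]}
 A[[z_1^{\pm1},\dots,z_k^{\pm1}]].
\]
The algebra $A$ acts on $\cX$ from both sides by $\cO$-linear operators.
Let $e\in\cX$ be the image of $a(z_1)\cdots a(z_k)$. It is nonzero because
$R_k(I)=0$. Since $\Delta_k$ is inverted, a permutation of the factors of
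$e$ changes at most its sign. Let $E\subseteq\cX$ be the $\cO$-span of $Ae$.

\begin{prop}\label{prop-split}
There exist representations $\rho_1,\dots,\rho_k$ of $\cL$ on $E$ with the
following properties.
\begin{itemize}
\item[(1)] They supercommute with each other, and $\rho_1+\dots+\rho_k$ is
the action by left multiplication.
\item[(2)] For every $i$ and all homogeneous $x,y\in L$,
\[
 (w-w')^{N(x,y)}\rho_i(x(w))\rho_i(y(w'))=0 .
\]
\end{itemize}
\end{prop}

\begin{proof}
Put $\pi(w)=\prod_{i=1}^k(w-z_i)$. We first show that for every $v\in E$
and $P\in\cF$, the series $P(w)v\in E[[w^{\pm1}]]$ is killed by a power of
$\pi(w)$. The vectors $v$ that have this property for all $P$ form an
$\cO$-submodule. It contains $e$, because $I$ is $(k+1)$-local. It is
invariant under $\g$, because for homogeneous $P\in\cF$ and $h\in\g$ we have
\[
 P(w)hv=\pm hP(w)v+[P(w),h]v,\qquad [P,h]\in\cF .
\]
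So this submodule is $E$.

By the Chinese remainder theorem in $\cO[w]$, a series killed by
$\pi(w)^m$ is uniquely a sum of $k$ components, the $i$th of which is
killed by a power of $w-z_i$. Define $\rho_i(x(w))v$ to be the $i$th
component of $x(w)v$. Explicitly,
\begin{equation}\label{rho}
 \rho_i(x(w))v=\varepsilon_i(w)\,x(w)v,
\end{equation}
where $\varepsilon_i\in\cO[w]$ satisfies
$\varepsilon_i\equiv\delta_{ij}\pmod{(w-z_j)^m}$ for all $j$, and $m$ is
any sufficiently large number. The coefficients of $\rho_i(x(w))$ are
$\cO$-linear operators on $E$. By the uniqueness of components,
$\rho_i((Dx)(w))=\partial_w\rho_i(x(w))$. Hence each $\rho_i$ is a
well-defined linear map on $\cL$. The sum of these maps is left
multiplication.

(1) The coefficients of $y(w')v$ satisfy a linear recurrence whose extreme
coefficients are units of $\cO$. They therefore span a finitely generated
$\cO$-module. It follows that $x(w)y(w')v$ is killed both by a power of
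$\pi(w)$ and by a power of $\pi(w')$. So it splits into components of types
$(i,j)$, killed by powers of $w-z_i$ and of $w'-z_j$. By \eqref{rho}, its
component of type $(i,j)$ is $\rho_i(x(w))\rho_j(y(w'))v$. The same
argument applies to $y(w')x(w)v$.

On the other hand, the series
$\rho_j((x_{(n)}y)(w'))v\,\partial_{w'}^{(n)}\delta(w-w')$ has type
$(j,j)$. Comparing components in \eqref{ope}, we obtain
\[
 [\rho_i(x(w)),\rho_j(y(w'))]
 =\delta_{ij}\sum_{n\ge0}\rho_j((x_{(n)}y)(w'))\,
  \partial_{w'}^{(n)}\delta(w-w').
\]
Thus the $\rho_i$ are pairwise supercommuting representations.

(2) Since the factors of $e$ can be permuted, it suffices to consider
$i=1$. Let $E'$ consist of those $v\in E$ which, as elements of $\cX$, are
$\cO$-linear combinations of series
\[
 a(z_2)\cdots a(z_k)\,q(z_1),\qquad q\in A[[z_1^{\pm1}]].
\]
Then $e\in E'$. Let $h\in L$ be homogeneous. If $m$ is large, the
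polynomial $\varepsilon_1(w)$ kills $[h(w),a(z_j)]$ for all $j\ge2$, so
\[
 \varepsilon_1(w)h(w)a(z_2)\cdots a(z_k)q(z_1)
 =\pm\varepsilon_1(w)a(z_2)\cdots a(z_k)h(w)q(z_1).
\]
By \eqref{rho}, $E'$ is invariant under $\rho_1$. Therefore
$\rho_1(U(\cL))e\subseteq E'$.

For $v\in E'$ and $N=N(x,y)$, relation \eqref{Nxy} gives
\[
 (w-w')^N\prod_{j=2}^k(w-z_j)^N(w'-z_j)^N\;x(w)y(w')v=0 .
\]
Take the component of type $(1,1)$. On series of this type, the factors
$w-z_j$ and $w'-z_j$ with $j\ge2$ act invertibly. Hence
\[
 (w-w')^N\rho_1(x(w))\rho_1(y(w'))v=0 .
\]
The vectors $v\in E$ satisfying this equation form an $\cO$-submodule. It
contains $\rho_1(U(\cL))e$, and by (1) it is invariant under
$\rho_2,\dots,\rho_k$. Again by (1), it contains $Ae$, so it equals $E$.
\end{proof}

\begin{thm}\label{thm-main}
Let $L$ be a simple Lie conformal superalgebra of countable dimension, and
let $\g$ be any simple quotient of $\Coeff L$.
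\begin{itemize}
\item[(1)] If $L$ is not special, then the only ideals of $U(\g)$ are $0$,
$U^+$, and $U(\g)$. Thus every nontrivial $\g$-module is faithful over
$U(\g)$.
\item[(2)] If $L$ is special and is not a current algebra, then $U(\g)$ has
infinitely many ideals. The annihilator of the adjoint module contains a
nonzero element of degree at most $3$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Suppose that $I$ is an ideal different from $0$, $U^+$, and $U$. We
show that $L$ is special. By Theorem~\ref{thm-local}(1), $I$ has finite
level $k\ge1$, so the construction above applies.

Choose a homogeneous $x$ with $x_{(n)}a\ne0$. By Lemma~\ref{lem-sep}, for a
suitable $\Phi$ we have
\[
 \Res_w\Phi\cdot[x(w),e]=\Delta_k^m\,(x_{(n)}a)(z_1)a(z_2)\cdots a(z_k).
\]
The right-hand side is nonzero in $\cX$, since $R_k(I)=0$. Therefore
$\g e\ne0$ or $e\g\ne0$. The antipode of $U$ reverses products of elements
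of $\g$ up to sign. It takes $I$ to an ideal of the same level and
interchanges these two possibilities. We may thus assume that $\g e\ne0$.

Then $\rho_i\ne0$ for some $i$. By Proposition~\ref{prop-split}(2), the
series $\rho_i(y(z))$, $y\in L$, are pairwise local over the associative
superalgebra $\End_\CC E$. By Dong's lemma they generate an associative
conformal superalgebra $C$. The map $y\mapsto\rho_i(y(z))$ is a nonzero
homomorphism $L\to C^{(-)}$, and it is injective because $L$ is simple.

(2) Let $I_1$ be the intersection of $U^+$ with the annihilator of the
adjoint module. Then $I_1\cap\g=0$, and $I_1$ is $3$-local by
Proposition~\ref{prop-three}. By Theorem~\ref{thm-local}(2), it contains a
nonzero element of degree at most $3$.

Let $I_r$ be the kernel of the homomorphism $U\to(U/I_1)^{\otimes r}$ given
by the iterated coproduct. The image of a product of $2r+1$ fields is a sum
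of tensors, each of which has at least three fields in some factor. So
$I_r$ is $(2r+1)$-local, and it is nonzero by Theorem~\ref{thm-local}(2).

Now let $u\in U$ have degree $d\le r$. To its image apply
$\mathrm{id}-\epsilon$ in the first $d$ factors and the counit $\epsilon$
in the others. The result is the tensor $\hat u$ from the proof of
Theorem~\ref{thm-local}, which is nonzero in
$\g^{\otimes d}\subseteq(U/I_1)^{\otimes d}$. Hence $u\notin I_r$. So the
least degree of a nonzero element of $I_r$ tends to infinity with $r$, and
infinitely many of these ideals are distinct.
\end{proof}

In the special case the same construction describes quotients of $U(\g)$.
For $L$ generated by a finite homogeneous set $B$, the iterated coproduct
gives a homomorphism
\[
 \psi_{k,N}:U(\cL)\to\cA_N(L,B)^{\otimes k}.
\]

\begin{thm}\label{thm-tensor}
Let $L$ be a simple Lie conformal superalgebra generated by a finite
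homogeneous set $B$. Let $I\ne U^+$ be a nonzero proper ideal of $U(\g)$,
and let $k$ be its level. Suppose that $A=U(\g)/I$ is either simple, or
prime with the ascending chain condition on left annihilators. Then, for
some $N$, the surjection $U(\cL)\to A$ factors through the subalgebra
$\psi_{k,N}(U(\cL))$ of $\cA_N(L,B)^{\otimes k}$.
\end{thm}

The chain condition holds in domains and in all subrings of left Noetherian
rings.

\begin{proof}
Let $N$ be the maximum of the numbers $N(x,y)$ for $x,y\in B$. By
Proposition~\ref{prop-split}, the representations $\rho_i$ make $E$ a
module over $\cA_N(L,B)^{\otimes k}$. The resulting action of $U(\cL)$
through $\psi_{k,N}$ is left multiplication. Hence the image $T$ of
$\ker\psi_{k,N}$ in $A$ is an ideal with $Te=0$ in $\cX$. We must show that
$T=0$.

Since $e\ne0$, we have $T\ne A$. This settles the case of simple $A$.

In the other case, let $S_m\subseteq A$ be the span of the coefficients of
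$\Delta_k^ma(z_1)\cdots a(z_k)$. These spaces are nonzero and form a
descending chain. Each element of $T$ annihilates some $S_m$ from the left.
The ascending chain of their left annihilators stabilizes, so $TS_m=0$ for
a single $m$. Then $TAS_m=0$, and $T=0$ because $A$ is prime.
\end{proof}

\section{On special and non-special simple algebras}

By Theorem~\ref{thm-main}, to prove that $L$ is special it is enough to
find one relation in one nontrivial representation of $\g$. We give two
applications. By a polynomial identity we mean a nonzero multilinear element
of a free Lie superalgebra that vanishes under all substitutions preserving
parity. If $L$ is purely even, only even variables are allowed.

\begin{thm}\label{thm-PI}
A simple Lie conformal superalgebra $L$ of countable dimension is special
in each of the following cases:
\begin{itemize}
\item[(1)] $\Coeff L$ satisfies a polynomial identity;
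\item[(2)] a simple quotient of $\Coeff L$ embeds into an associative
superalgebra of finite Gelfand--Kirillov dimension.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $L$ is not a current algebra.

(1) Take an identity of $\g$ of the least degree $n+1$; here $n\ge1$. Write
it as $f(\ad x_1,\dots,\ad x_n)y$, where $f$ is a nonzero multilinear
associative polynomial. The values of $f$ in $U$ at elements of $\g$
annihilate the adjoint module. By Theorem~\ref{thm-main}(1), it suffices to
show that one of these values is nonzero.

Let $k$ be the PBW degree of $f$ in the enveloping algebra of the free Lie
superalgebra. The leading part of $f$ is a sum of components
\[
 f_\Pi\in\Lie(B_1)\otimes\dots\otimes\Lie(B_k),
\]
indexed by the partitions $\Pi=\{B_1,\dots,B_k\}$ of $\{1,\dots,n\}$. Here
$\Lie(B_j)$ is the space of multilinear Lie polynomials in the variables
$x_i$, $i\in B_j$. Fix $\Pi$ with $f_\Pi\ne0$. Renumber the variables so
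that $j\in B_j$ for $j\le k$, and let $j(i)$ be the number of the block
containing $i$.

Substitute $x_i=a_i(z_i)$ with $a_i\in L$. By \eqref{ope}, an element
$g\in\Lie(B_j)$ becomes a finite sum
\[
 \sum_\alpha g_\alpha(z_j)\prod_{i\in B_j\setminus\{j\}}
 \partial_{z_j}^{(\alpha_i)}\delta(z_i-z_j),\qquad g_\alpha\in L .
\]
Accordingly, $f_\Pi$ gives a finite family of tensors
$P_\alpha\in L^{\otimes k}$, where $\alpha=(\alpha_{k+1},\dots,\alpha_n)$.
Since $\g$ has no identity of degree at most $n$, the maps
$g\mapsto g_\alpha$, taken over all $\alpha$ and all substitutions, have no
common kernel. So we can choose the $a_i$ so that some $P_\alpha$ is
nonzero. Take such an $\alpha$ with the greatest sum of entries.

Let $H$ be the product of $(z_i-z_l)^N$ over all pairs $i<l$ lying in
different blocks of $\Pi$. Every other partition into $k$ blocks has a
block that meets two blocks of $\Pi$. Hence, for large $N$, its
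contribution is killed by $H$. By the choice of $\alpha$,
\[
 \Res_{z_{k+1},\dots,z_n}H\prod_{i>k}(z_i-z_{j(i)})^{\alpha_i}
 f(a_1(z_1),\dots,a_n(z_n))\equiv h\,\mu(P_\alpha)
\]
modulo $U_{\le k-1}$, where $h$ is obtained from $H$ by setting
$z_i=z_{j(i)}$. The polynomial $h$ divides a power of $\Delta_k$. By
Proposition~\ref{prop-nonzero}, the right-hand side is nonzero modulo
$U_{\le k-1}$. Thus $f$ has a nonzero value.

(2) It is enough to show that the even part of $\g$ is
infinite-dimensional. Then $U(\g)$ has infinite Gelfand--Kirillov dimension
by the PBW theorem. The given embedding therefore extends to a homomorphism
of $U(\g)$ whose kernel is nonzero and does not contain $\g$, and
Theorem~\ref{thm-main}(1) applies.

Take a nonzero even $a\in L$, which exists since $L$ is nonabelian. If its
coefficients spanned a finite-dimensional space, then $\Res_wh(w)a(w)=0$
for all $h$ in an infinite-dimensional space of polynomials. For such $h$
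and any $x\in L$, \eqref{ope} gives
$\sum_n\partial^{(n)}(h)\,a_{(n)}x=0$ in $\cF$. The Wronskian of linearly
independent polynomials is nonzero, so all $a_{(n)}x$ are torsion elements.
By Lemma~\ref{lem-torsion} they vanish. Then $a$ is central, which is
impossible.
\end{proof}

In the most familiar situations the algebra $\g$ is unique.

\begin{lem}\label{lem-center}
Suppose that $L$ contains an even element $\omega$ with $\omega_{(0)}=D$.
Then every proper ideal of $\cL$ is central. Hence $\g$ is the quotient of
$\cL$ by its center.
\end{lem}

\begin{proof}
Let an ideal contain a noncentral element $y$. Then it contains the
coefficients of a nonzero series $[y,b(z)]$. After multiplication by a
power of $z$, this series takes the form $P=\sum_{j=0}^mz^ju_j(z)$, where
$u_j\in L$ and $u_m\ne0$. We have
\[
 \partial_zP-[\omega(0),P]=\sum_j jz^{j-1}u_j(z).
\]
Applying this operation $m$ times, we see that the ideal contains all
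coefficients of $u_m(z)$. By Lemma~\ref{lem-quot}, it equals $\cL$.
\end{proof}

\begin{exmp}
The simple superalgebras among the $W_n$ and $K_n$ studied in \cite{Ko1}
have finite faithful representations, and so does the general Lie conformal
algebra $\mathrm{gc}_n$. They are therefore special, and they are not
current algebras. By Theorems~\ref{thm-local} and \ref{thm-main}, in each
case $U(\g)$ has infinitely many ideals, and every nonzero ideal is
$k$-local for some $k$.
\end{exmp}

The other side of the dichotomy is illustrated by vertex algebras. Let $V$
be a simple vertex operator algebra different from $\CC\mathbf 1$. Its
products $a_{(n)}b$, $n\ge0$, make it a nonabelian Lie conformal algebra.
We use two known results. By D'Andrea's theorem \cite{DA}, the quotient
$L_V$ of this conformal algebra by its center is simple. By
\cite[Proposition~11.9]{DL}, the equality $Y(b,x)v=0$ with $b,v\in V$
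implies $b=0$ or $v=0$. Lemma~\ref{lem-center} applies to the image of the
conformal vector, so the quotient $\g_V$ of $\Coeff L_V$ by its center is a
simple Lie algebra.

\begin{thm}\label{thm-VOA}
For every simple vertex operator algebra $V\ne\CC\mathbf 1$, the Lie
conformal algebra $L_V$ is not special. Consequently, the augmentation
ideal is the only nonzero proper ideal of $U(\g_V)$.
\end{thm}

\begin{proof}
Choose $a,u\in V$ and $n\ge0$ such that $b=a_{(n)}u\ne0$ and $a_{(j)}u=0$
for $j>n$. Choose $c>n$ such that $a_{(j)}b=0$ for $j\ge c$.

Suppose that $L_V$ is special. By Proposition~\ref{prop-three}, the
operators \eqref{three-n} formed from three copies of $a$ map $V$ into its
center. The center is killed by all $a_{(j)}$, $j\ge0$. Hence there is $N$
such that
\begin{equation}\label{four}
 \Res_{z_1,\dots,z_4}F\cdot Y(a,z_1)\cdots Y(a,z_4)=0
\end{equation}
on $V$ for every polynomial $F$ divisible by $\Delta_4^N$. By linearity,
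$F$ may depend polynomially on further variables $x_1,\dots,x_4$. Take
\[
 F=\Delta_4^N\prod_i(z_i-x_i)^n\prod_{i\ne j}(z_i-x_j)^c,
\]
and apply \eqref{four} to $Y(u,x_1)\cdots Y(u,x_4)\mathbf 1$.

For a polynomial $h$, we have $\Res_zh(z)Y(a,z)\mathbf 1=0$ and
\[
 \Res_zh(z)[Y(a,z),Y(v,x)]
 =\sum_{j\ge0}\partial^{(j)}(h)(x)\,Y(a_{(j)}v,x).
\]
Move the operators $Y(a,z_4),\dots,Y(a,z_1)$ to the vacuum, one after
another. By the choice of $F$, the operator $Y(a,z_i)$ contributes only
through its commutator with the factor at $x_i$. There it replaces $u$ by
$b$ and sets $z_i=x_i$ in the remaining polynomial factors. We obtain
\[
 \Delta_4(x_1,\dots,x_4)^{N+2c}\;Y(b,x_1)\cdots Y(b,x_4)\mathbf 1=0 .
\]
The series $Y(b,x_1)\cdots Y(b,x_4)\mathbf 1$ lies in
$V((x_1))\cdots((x_4))$, where multiplication by a nonzero polynomial is
injective. So this series is zero. Since $b\ne0$, this contradicts the
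result of \cite{DL} quoted above. Thus $L_V$ is not special, and the second
assertion follows from Theorem~\ref{thm-main}(1).
\end{proof}

\end{document}
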